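\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\K}{\bm{K}}

\begin{document}

\title[Self-similar blowup of the HL model for all exponents]{Exact self-similar blowup of the Hou--Luo model\\ for the full range of scaling exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the 1D Hou--Luo model on the real line has an exact self-similar blowup solution with an odd, H\"older continuous, decaying vorticity profile if and only if the spatial scaling exponent satisfies $c_l>2$. Every such profile vanishes at the origin like $|x|^\alpha$, where $0<\alpha<2$ and $c_l<3+1/\alpha$, and the last bound is asymptotically sharp. It follows that every smooth profile is non-degenerate, is real analytic, and has $2<c_l<4$. This strengthens the theorem of Huang, Qin, Wang, and Wei, and it answers their question on degenerate profiles in the negative for this class. No computer assistance is used.
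\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the 1D Hou--Luo (HL) model
\begin{equation}\label{eq:HL}
\om_t+u\om_x=\theta_x,\qquad \theta_t+u\theta_x=0,\qquad u_x=\bm H(\om),\qquad x\in\R,
\end{equation}
in which $\bm H(\om)(x)=\frac1\pi P.V.\int_\R\frac{\om(y)}{x-y}\dd y$ is the Hilbert transform. Luo and Hou \cite{LH} introduced it to describe the dynamics on the wall in their blowup scenario for the 3D axisymmetric Euler equations. That scenario was later confirmed by Chen and Hou \cite{CH22} with computer assistance.

Finite-time blowup for \eqref{eq:HL} was proved by Choi et al.\ \cite{CHKLSY}. Chen, Hou, and Huang \cite{CHH} gave a computer-assisted proof of a stable, asymptotically self-similar blowup, whose spatial exponent satisfies $|c_l-2.99870|\le 6\times10^{-5}$. Huang, Qin, Wang, and Wei \cite{HQWW} used the Schauder theorem to construct an exact self-similar solution with $C^\infty$ profiles and some exponent $c_l\in(2,4.53)$. They also obtained monotonicity, convexity and decay properties of these profiles, whose finite-codimensional stability was recently proved by Huang and Li \cite{HuangLi}. In all of these works the profile is non-degenerate at the origin. It was asked in \cite[Section 2.1]{HQWW} whether there are odd profiles that vanish there to a higher odd order. Such profiles were found by Hou and Liu \cite{HouLiu} for the related CKY model. For the HL model, degenerate data were studied numerically by Liu \cite{Liu}, and by Chen, Huang, and Li \cite{CHL}, who observed convergence to unbounded profiles.

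Our aim is to determine which exponents and which vanishing orders can occur. We study solutions of the form
\begin{equation}\label{eq:ansatz}
\om(x,t)=(T-t)^{-1}\,\Omega\Big(\frac{x}{(T-t)^{c_l}}\Big),\qquad
\theta(x,t)=(T-t)^{c_l-2}\,\Theta\Big(\frac{x}{(T-t)^{c_l}}\Big),
\end{equation}
for which \eqref{eq:HL} becomes
\begin{equation}\label{eq:profile}
(c_lx+U)\Omega'+\Omega=\Theta',\qquad (c_lx+U)\Theta'=(c_l-2)\Theta,\qquad U'=\bm H(\Omega),\quad U(0)=0 .
\end{equation}
We call $(\Omega,\Theta)$ an \emph{admissible pair} if $\Omega\not\equiv0$ is odd, $\Theta$ is even, \eqref{eq:profile} holds for $x\ne0$, and
\[
\Omega\in C^\beta(\R)\cap L^p(\R)\cap C^1(\R\setminus\{0\}),\qquad \Theta\in C^1(\R),\qquad \Theta'\in L^\infty(\R)
\]
for some $\beta\in(0,1)$ and $p\in(1,\infty)$. No sign, monotonicity or non-degeneracy is assumed.

\begin{theorem}\label{thm:main}
Let $c_l\in\R$. The HL model has a solution of the form \eqref{eq:ansatz} with an admissible pair of profiles if and only if $c_l>2$. Moreover, every admissible pair has the following properties.
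\begin{enumerate}
\item $\Omega$, $\Theta'$ and $c_lx+U$ are positive for $x>0$.
\item There is $\alpha\in(0,2)$ such that $x^{-\alpha}\Omega(x)$ and $x^{-\alpha}\Theta'(x)$ have positive finite limits as $x\to0^+$. It satisfies
\[
c_l<3+\frac1\alpha ,
\]
and $\alpha c_l\to1$ as $c_l\to+\infty$, uniformly over all admissible pairs.
\item $\Omega$ and $\Theta$ are real analytic on $\R\setminus\{0\}$. If $\alpha=1$, they are real analytic on $\R$. If $\alpha\neq1$, then $\Omega\notin C^2(\R)$.
\item $x^{1/c_l}\Omega(x)$ and $x^{2/c_l}\Theta'(x)$ have positive finite limits as $x\to+\infty$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:smooth}
If $(\Omega,\Theta)$ is admissible and $\Omega\in C^2(\R)$, then $\Omega'(0)>0$, $\Theta''(0)>0$, both profiles are real analytic on $\R$, and $2<c_l<4$.
\end{corollary}

Some comments are in order. The profiles of \cite[Theorem 1.1]{HQWW} are smooth and have the above parities, with $\Omega\in L^\infty\cap L^p\cap\dot H^1$ for $p>c_l$ and $\Theta'\in L^\infty$. They are therefore admissible, and Corollary \ref{cor:smooth} improves their regularity from $C^\infty$ to real analytic and the bound $4.53$ to $4$. The corollary applies equally to every other smooth admissible pair, so none of them is degenerate. This is consistent with the computations in \cite{CHL}, whose unbounded profiles are not admissible. The corollary also shows that the existence statement cannot hold with smooth profiles for all $c_l>2$.

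Two questions are not settled here. We do not prove uniqueness, and we do not determine which exponents in $(2,4)$ carry a smooth profile. That at least one does is the result of \cite{HQWW}, and the numerical results of \cite{Wang} for the Boussinesq equations suggest that there may be several. For the particular profile of \cite{CHH}, the computer-assisted bound on $c_l$ remains much sharper than ours.

The construction in \cite{HQWW} takes place in a set of functions for which $\Omega/x$ is decreasing, and the exponent is an output. We also use the Schauder theorem, but we prescribe the exponent and impose no shape constraint. The main difficulty is then to keep the velocity $c_lx+U$ away from zero. Our tool is the quadratic form $\int_0^R\bm H(\Omega)\Omega\,x^{-j}\dd x$, in which the interaction between $(0,R)$ and $(R,\infty)$ has a sign when $\Omega\ge0$. The case $j=0$ gives the compactness needed for existence. The case $j=3$, combined with a relative entropy, gives $\alpha<2$. The case $j=1$ gives $c_l<3+1/\alpha$.

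Sign properties of such forms have long been used to prove blowup \cite{CCF,CC}, and truncated forms for the HL model appear in \cite{CHKLSY}. Our comparison function for $j=1$ is the explicit solution, with exponent $3+1/\alpha$, of the leading-order system of Chen and Hou \cite{CH21} for the Boussinesq equations at small $\alpha$. The use of low regularity to construct profiles goes back to \cite{EJ,Elgindi}. Our proof of analyticity follows the reflection argument of Lewy \cite{Lewy}.

Section \ref{sec:equations} reformulates the profile equations and derives the necessary conditions. Section \ref{sec:existence} constructs a profile for each $c_l>2$. Section \ref{sec:properties} proves the remaining properties. Some elementary facts are collected in the appendices.

\section{Equations for the profiles}\label{sec:equations}

\subsection{Reformulation}
From here on we work on $x>0$ and write
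\[
\om=\tfrac2\pi\Omega,\quad \theta=\tfrac2\pi\Theta,\quad v=\theta',\quad \gamma=c_l,\quad c=\gamma-2,\quad V=\gamma x+U,\quad W=V/x .
\]
By the odd symmetry, \eqref{eq:profile} is equivalent to
\begin{equation}\label{eq:main}
V\om'+\om=\theta',\qquad V\theta'=c\theta,\qquad W=\gamma-\K(\om),
\end{equation}
where
\[
\K(\om)(x)=\int_0^\infty k(y/x)\,\om(y)\frac{\dd y}{y},\qquad k(t)=\frac t2\ln\Big|\frac{1+t}{1-t}\Big| .
\]
The system is invariant under $(\om(x),\theta(x))\mapsto(\om(\lambda x),\theta(\lambda x)/\lambda)$. The kernel $k_0=k-\mathbf 1_{(1,\infty)}$ is positive and belongs to $L^1(\mathrm dt/t)$; see Appendix \ref{app:facts}. We set
\begin{gather*}
\psi(x)=\int_0^x\om\dd y,\qquad J(x)=\int_0^x\frac{\om}{y}\dd y,\qquad \delta(x)=\int_0^\infty k_0(y/x)\dd J(y),\\
b=J(+\infty),\qquad \kappa=\gamma-b.
\end{gather*}
Then
\begin{gather}
W=\kappa+J-\delta,\label{eq:W}\\
V'(x)=\gamma+P.V.\int_0^\infty\frac{y\,\om(y)}{x^2-y^2}\dd y=\kappa+P.V.\int_0^\infty\frac{x^2}{x^2-y^2}\dd J(y).\label{eq:Vprime}
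\end{gather}
For an admissible pair, the theorems of Riesz and Privalov give $\bm H(\Omega)\in C^\beta\cap L^p$. Hence $V$ is $C^1$ and globally Lipschitz, $W(0^+)=\kappa$, and $W(+\infty)=\gamma$. Also
\begin{equation}\label{eq:F}
F(z)=\gamma+\frac1\pi\int_\R\frac{\Omega(y)}{z-y}\dd y
\end{equation}
is bounded and holomorphic in the upper half-plane and is $C^\beta$ up to $\R$, where $F=V'-i\Omega$.

On an interval where $V\ne0$ we use the travel time $\tau=\int\mathrm dx/V$, and a dot denotes $\mathrm d/\mathrm d\tau=V\partial_x$. The first two equations of \eqref{eq:main} read
\begin{equation}\label{eq:time}
\dot\om=v-\om,\qquad \dot\theta=c\theta,\qquad v=c\theta/V .
\end{equation}

\subsection{Sign of the profiles}
We first show that the sign and out-pushing conditions assumed in \cite{HQWW} are automatic.

\begin{proposition}\label{prop:sign}
For every admissible pair, $\gamma>2$, $\theta(0)=0$, and $\om,\theta,v,V$ are positive on $(0,\infty)$.
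\end{proposition}

\begin{proof}
Since $V$ is Lipschitz and $V(0)=0$, the function $\tau$ maps each component $I$ of $\{x>0:V\neq0\}$ onto $\R$. On $I$ we have $\theta=A\ee^{c\tau}$ and, because $\om$ is bounded,
\begin{equation}\label{eq:duhamel}
\om(\tau)=\int_{-\infty}^\tau\ee^{t-\tau}v(t)\dd t .
\end{equation}
If $c=0$, then $\om=0$ on each $I$. Thus $V=V'=0$ on the open set $\{\om\ne0\}$, and $F^2$ is real on $\R$. By reflection and Liouville's theorem $F^2\equiv4$, so $\Omega\equiv0$. This is excluded.

Hence $c\neq0$. Then $\theta$ vanishes at the zeros of $V$, and $A=0$ on each bounded component. So $\theta=0$ on $[0,\ell)$, where $\ell=\sup\{x\ge0:V(x)=0\}$, and $\om=0$ there by \eqref{eq:main} and \eqref{eq:duhamel}. Consequently $\ell<\infty$, $\theta(\ell)=0$, and $A\ne0$ on $(\ell,\infty)$. On this interval $|\theta|$ increases, so $x\theta'/\theta=c/W>0$. As $\theta$ grows at most linearly, $|c|\le|\gamma|$, that is, $\gamma\ge1$. Therefore $V>0$ on $(\ell,\infty)$ and $c>0$. By \eqref{eq:duhamel}, $\om$ has the sign of $A$ there.

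If $A<0$, then $W>\gamma$ everywhere. So $\ell=0$ and $x\theta'/\theta<c/\gamma<1$, which forces $|\theta|/x\to\infty$ as $x\to0$. Hence $A>0$. If $\ell>0$, then \eqref{eq:gap} gives $V'(\ell)<0$, although $V>0$ to the right of $\ell$. Hence $\ell=0$.
\end{proof}

\subsection{A quadratic identity}
From now on $\gamma>2$. By a \emph{positive solution with endpoint $\ell=0$} we mean an admissible pair. By a \emph{positive solution with endpoint $\ell>0$} we mean positive $C^1$ functions $\om,\theta$ on $(\ell,\infty)$ that solve \eqref{eq:main} there, with $\om$ extended by zero to $(0,\ell]$, such that $\om$ is Lipschitz on $(0,\infty)$, decays at an algebraic rate, and $V>0$ on $(0,\infty)$. In Sections \ref{sec:equations} and \ref{sec:existence}, the constants in estimates for positive solutions depend only on $\gamma$.

\begin{lemma}\label{lem:identity}
A positive solution satisfies, for $R>\ell$,
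\begin{multline}\label{eq:identity}
(V\om)(R)+\int_0^R\!\!\int_R^\infty\frac{y\,\om(x)\om(y)}{y^2-x^2}\dd y\dd x+\frac12\int_0^R\!\!\int_0^R\frac{\om(x)\om(y)}{x+y}\dd y\dd x\\
=(\gamma-1)\psi(R)+\theta(R)-\theta(\ell).
\end{multline}
As a consequence, on $(\ell,\infty)$,
\begin{gather}
0<V\om\le(\kappa+J-1)\psi+\theta,\label{eq:flux}\\
b\le\gamma,\qquad \psi+\theta\le Cx,\qquad \int_\ell^\infty\frac{\theta}{x^2}\dd x\le C.\label{eq:basic}
\end{gather}
\end{lemma}

\begin{proof}
Integrate $(V\om)'=(V'-\gamma)\om+(\gamma-1)\om+\theta'$ over $(\ell,R)$ and insert \eqref{eq:Vprime}. We have $\frac{2y}{x^2-y^2}=\frac1{x-y}-\frac1{x+y}$, and the antisymmetric term contributes nothing on $(0,R)^2$. This gives \eqref{eq:identity}. Its second term is at least $\psi(R)(b-J(R))$, which gives \eqref{eq:flux}.

Letting $x\to0$ in $0<W\le\kappa+J$ gives $b\le\gamma$, and so $\psi\le\gamma x$. Divide \eqref{eq:identity} by $R^2$ and integrate. The first term contributes at most $\gamma b$, and the two double integrals together contribute $b^2/2$. Thus $\int_\ell^\infty(\theta-\theta(\ell))x^{-2}\dd x\le C$, and $\theta(x)-\theta(\ell)\le Cx$ because $\theta$ increases. Finally, $W\le\gamma$ implies $\theta(2\ell)\ge2^{c/\gamma}\theta(\ell)$, so $\theta(\ell)\le C\ell$.
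\end{proof}

\subsection{Asymptotic behavior}
The next lemma is stated so that it also applies to the limit constructed in Section \ref{sec:existence}. Admissible pairs satisfy its hypotheses by the preceding results.

\begin{lemma}\label{lem:ends}
Let $\om,\theta\in C^1(0,\infty)$ be positive and solve \eqref{eq:main} with $V>0$ and $b<\infty$. Suppose that
\[
W(0^+)=\kappa,\qquad W(+\infty)=\gamma,\qquad \int_0^1\frac{\theta}{x^2}\dd x<\infty,\qquad (1-\kappa-J)\psi\le\theta .
\]
Then $0<\kappa<c$, and in particular $b>2$. Put
\begin{equation}\label{eq:alpha}
\alpha=\frac c\kappa-1=\frac{b-2}{\gamma-b}>0 .
\end{equation}
As $x\to0$, the functions $\om/x^\alpha$ and $v/x^\alpha$ have positive finite limits, and $v/\om\to b-1$. As $x\to\infty$, the functions $x^{1/\gamma}\om$ and $x^{2/\gamma}v$ have positive finite limits. The corresponding pair $(\Omega,\Theta)$ is admissible.
\end{lemma}

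\begin{proof}
Clearly $\kappa\ge0$. If $\kappa\ge c$, then \eqref{eq:W} gives $x(\ln(\theta/x))'=(c-W)/W\le\delta/W$. Since $\delta\in L^1(\mathrm dx/x)$, the function $\theta/x$ is bounded below near $0$, contrary to $\int_0^1\theta/x^2<\infty$. If $\kappa=0$, then $x\theta'/\theta\to\infty$, so $\theta=O(x^4)$. Near $0$ we get $\psi\le2\theta=O(x^4)$ and $J=O(x^3)$. But $\delta(x)\ge\frac{x^2}3\int_1^\infty\om y^{-3}\dd y$ for $x<1$ by \eqref{eq:series}, so $W=J-\delta<0$ near $0$. Hence $0<\kappa<c$.

Now $v=x^{\alpha+o(1)}$ as $x\to0$. Formula \eqref{eq:duhamel} holds, since an additional multiple of $\ee^{-\tau}$ would violate $b<\infty$. Thus $\om=O(x^\eta)$ for some $\eta\in(0,1)$, and $W=\kappa+O(x^\eta)$ by \eqref{eq:W}. It follows that $\kappa\tau-\ln x$ converges as $x\to0$, so $v/x^\alpha$ has a positive limit. Then \eqref{eq:duhamel} gives $v/\om\to1+\alpha\kappa=b-1$.

As $x\to\infty$ we have $v=\ee^{-(2+o(1))\tau}$, so $\ee^\tau\om$ has a positive finite limit. Hence $\om$ and $\gamma-W$ decay algebraically, and $\gamma\tau-\ln x$ converges. This gives the far-field limits. Admissibility follows from these asymptotics and $\om'=(v-\om)/V$.
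\end{proof}

\section{Existence for every exponent by a fixed-point method}\label{sec:existence}
Fix $\gamma>2$. We construct positive solutions with endpoint $\ell>0$, derive estimates that do not depend on $\ell$, and pass to a limit.

\subsection{A truncated fixed-point problem}
The first two equations of \eqref{eq:main} are linear in $(\om,\theta)$. We may therefore use the amplitude to keep $W$ positive without changing the equations.

We need a decay estimate. Suppose that positive $\om,\theta$ solve these two equations, with $\gamma-1\le W\le\gamma$ on $[x_0,\infty)$. There $m=\theta/x$ satisfies $\dot m=(c-W)m\le-m$, and $v=cm/W\le m$. With $t=\tau(x)-\tau(x_0)\ge\gamma^{-1}\ln(x/x_0)$ we obtain
\begin{equation}\label{eq:decay}
\om(x)\le\big(\om(x_0)+t\,m(x_0)\big)\ee^{-t}\le\big(\om(x_0)+m(x_0)\big)(x/x_0)^{-1/(2\gamma)},\qquad x\ge x_0 .
\end{equation}

\begin{proposition}\label{prop:truncated}
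For each $\eps\in(0,1)$ there is a positive solution with endpoint $\ell\in(0,1]$ such that $W(1)=\gamma-1$, $W\ge\gamma-1$ on $[1,\infty)$, and either $\ell\le\eps$ or $\min_{[\ell,1]}W=\eps$.
\end{proposition}

\begin{proof}
In the space $C_b$ of bounded continuous functions on $[\eps,\infty)$, consider the closed convex set
\[
\mathbb D=\{W:\ \eps\le W\le\gamma,\ \ W\ge\gamma-1\text{ on }[1,\infty)\}.
\]
For $W\in\mathbb D$, solve the first two equations of \eqref{eq:main} with $V=xW$, $\theta(\eps)=1$ and $\om(\eps)=0$. Call the solution $(\om_W,\theta_W)$, and extend $\om_W$ by zero. With constants depending on $\eps$, the functions $\om_W$ are uniformly Lipschitz, uniformly positive on $[2,3]$, and uniformly $O(x^{-1/(2\gamma)})$ by \eqref{eq:decay}. Hence $W\mapsto\om_W$ is continuous and has precompact range for the norm $\sup x^{1/(4\gamma)}|\om|$. The operator $\K$ is bounded from this norm to $C_b$. Define
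\[
\lambda(W)=\max\Big\{\max_{x\ge1}\K(\om_W),\ \frac1{\gamma-\eps}\max_{x\ge\eps}\K(\om_W)\Big\},\qquad
\bm R(W)=\gamma-\frac{\K(\om_W)}{\lambda(W)} .
\]
The functional $\lambda$ is continuous and bounded away from zero. So $\bm R:\mathbb D\to\mathbb D$ is continuous with precompact range, and it has a fixed point $W$ by Fact \ref{fact:schauder}.

The pair $(\om,\theta)=(\om_W,\theta_W)/\lambda(W)$ is a positive solution with endpoint $\eps$; the positivity of $V$ on $(0,\eps)$ follows from \eqref{eq:gap}. By the choice of $\lambda$, either $\max_{x\ge1}\K(\om)=1$ or $\min W=\eps$. In both cases there is a largest $x_*\ge\eps$ with $\K(\om)(x_*)=1$, and $x_*\ge1$ in the first case. Rescale so that $x_*$ becomes $1$.
\end{proof}

\subsection{Uniform estimates}
The following bounds require no quantitative lower bound on $V$.

\begin{lemma}\label{lem:uniform}
Every positive solution satisfies:
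\begin{enumerate}
\item $\psi(x_2)-\psi(x_1)\le C\sqrt{x_2(x_2-x_1)}$ for $0\le x_1<x_2$;
\item $\om\,\theta\le C(\psi+\theta)$ on $(\ell,\infty)$;
\item if $\psi(x_2)=4\psi(x_1)>0$, then $\psi(x_2)\le C(x_2-x_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma=\psi+\theta$. Since $\dot\psi=V\om$ and $\frac y{y^2-x^2}\ge\frac1{2(y-x)}$ for $x<y$, identity \eqref{eq:identity} gives $0<\dot\Gamma\le(\gamma-1)\Gamma$ and
\begin{equation}\label{eq:two-sided}
\big(\psi(R)-\psi(x_1)\big)\big(\psi(x_2)-\psi(R)\big)\le2\gamma\,\Gamma(R)\,(x_2-x_1),\qquad x_1<R<x_2,\quad R>\ell .
\end{equation}
Choosing $R$ so that the two factors on the left are equal, and using \eqref{eq:basic}, proves (1).

For (2), note that $\Xi=\om\theta/\Gamma\le\om$ is bounded. Put the origin of $\tau$ at a point where $\Xi\ge\frac12\sup\Xi$, and let $\om_0,\theta_0,\Gamma_0$ be the values at that point. For $0\le\tau\le2$, the functions $\theta$ and $\Gamma$ are comparable to $\theta_0$ and $\Gamma_0$. Therefore
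\[
\ee^{-2}\om_0\le\om=\Xi\,\Gamma/\theta\le C\om_0,\qquad \int_0^2v\dd\tau=\int_0^2(\dot\om+\om)\dd\tau\le C\om_0 .
\]
By the Cauchy--Schwarz inequality, the distance traveled in each of the time intervals $[0,1]$ and $[1,2]$ is
\[
\int\frac{c\theta}{v}\dd\tau\ge c\theta_0\Big(\int v\dd\tau\Big)^{-1}\ge r:=\frac{\theta_0}{C\om_0}.
\]
Apply \eqref{eq:two-sided} at the point $R$ where $\tau=1$, with $x_1=R-r$ and $x_2=R+r$. This gives $\om_0^2r\le C\Gamma_0$, that is, $\om_0\theta_0\le C\Gamma_0$. Hence $\sup\Xi\le C$.

For (3), let $a=\psi(x_1)$ and choose $R$ with $\psi(R)=2a$. If $\theta(R)\le a$, then \eqref{eq:two-sided} gives $a\le3\gamma(x_2-x_1)$. Otherwise (2) gives $\om\le C$ on $[R,x_2]$, and so $2a\le C(x_2-R)$.
\end{proof}

\subsection{Existence of a profile}

\begin{theorem}\label{thm:existence}
For every $\gamma>2$ there is an admissible pair with $c_l=\gamma$.
\end{theorem}

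\begin{proof}
Let $(\om_n,\theta_n)$, with endpoints $\ell_n$, be given by Proposition \ref{prop:truncated} for a sequence $\eps_n\to0$.

\emph{Step 1: compactness.} By \eqref{eq:basic}, $\om_n\le C$ at some point of $[1,2]$. Then \eqref{eq:decay} gives
\begin{equation}\label{eq:tail}
\om_n(x)\le Cx^{-1/(2\gamma)},\qquad x\ge2 .
\end{equation}
By Lemma \ref{lem:uniform}(1) and Helly's theorem, along a subsequence $\ell_n\to\ell\in[0,1]$, $\psi_n\to\psi$ locally uniformly on $[0,\infty)$, and $\theta_n\to\theta$ pointwise on $(\ell,\infty)$. Define $W,V,J,b,\kappa,\delta$ as before, with the measure $\mathrm d\psi$ in place of $\om\dd y$. Then $b\le\gamma$.

The tail of the integral defining $\K$ is controlled by \eqref{eq:tail}, and the part near the diagonal by \eqref{eq:diagonal}. Hence $W_n\to W$ locally uniformly on $(0,\infty)$. So $W$ is continuous and nonnegative, and $W(+\infty)=\gamma$. Also $W(1)=\gamma-1$, which shows that $\mathrm d\psi\ne0$. By \eqref{eq:diagonal} and dominated convergence, $\delta(0^+)=0$, so $W(0^+)=\kappa$. Finally, $\kappa+J(x)=\gamma-\int_x^\infty\mathrm d\psi/y$, so \eqref{eq:flux} passes to the limit and gives
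\begin{equation}\label{eq:limitflux}
(1-\kappa-J)\psi\le\theta\qquad\text{on }(\ell,\infty).
\end{equation}
On any open interval in $(\ell,\infty)$ where $V>0$, the linear equations and \eqref{eq:basic} show that $(\om_n,\theta_n)$ converges locally in $C^1$. The limit solves \eqref{eq:main} there, with $\om=\psi'$.

\emph{Step 2: the left end of the support.} Let $x_0=\inf\{x:\psi(x)>0\}\ge\ell$. We claim that $V(x_0)>0$ if $x_0>0$. For $x>x_0$, choose $y_n$ with $\psi_n(y_n)=\psi_n(x)/4$. Then $\liminf y_n\ge x_0$, so Lemma \ref{lem:uniform}(3) gives $\psi(x)\le C(x-x_0)$. The claim now follows from Lemma \ref{lem:touch}.

Suppose that $x_0>\ell$. Then \eqref{eq:main} holds near $x_0$ with $V>0$. Just to the left of $x_0$ we have $\om=0$, and hence $\theta=0$. Uniqueness for the linear equations gives $\om=0$ near $x_0$, a contradiction. Thus $x_0=\ell$.

\emph{Step 3: $\theta>0$ on $(\ell,\infty)$.} Suppose instead that the nondecreasing function $\theta$ vanishes on a right neighborhood of $\ell$. If $\ell>0$, then $V_n$ is uniformly positive near $\ell$ by Step 2. From $\om_n(\ell_n)=0$ and $V_n\om_n'\le\theta_n'$ we get $\om_n\to0$ uniformly near $\ell$, contrary to $x_0=\ell$. If $\ell=0$, then $\psi>0$ and \eqref{eq:limitflux} give $\kappa\ge1$. So $V>0$ and $V\om'=-\om$ near $0$. Then $\om$ is positive and decreasing near $0$, contrary to $b<\infty$.

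\emph{Step 4: $V>0$ and $\ell=0$.} By Step 3 and Lemma \ref{lem:uniform}(2), $\mathrm d\psi$ has a locally bounded density on $(\ell,\infty)$. Hence $V$ is locally log-Lipschitz there, and $1/V$ could not be integrable near a zero. But Fatou's lemma gives
\[
\int_{x_1}^{x_2}\frac cV\dd x\le\lim_{n\to\infty}\ln\frac{\theta_n(x_2)}{\theta_n(x_1)}<\infty,\qquad \ell<x_1<x_2 .
\]
So $V>0$ on $(\ell,\infty)$. If $\ell>0$, then also $V(\ell)>0$ by Step 2, whereas $\min_{[\ell_n,1]}W_n=\eps_n\to0$. Therefore $\ell=0$.

We have obtained a solution of \eqref{eq:main} on $(0,\infty)$ with $\theta,V>0$. Since $\om\ge0$ and $\ee^\tau\om$ is strictly increasing, $\om>0$. By \eqref{eq:basic} and Fatou's lemma, $\int_0^\infty\theta/x^2<\infty$. Lemma \ref{lem:ends} shows that the pair is admissible.
\end{proof}

\section{Properties of the profiles}\label{sec:properties}
In this section $(\Omega,\Theta)$ is an arbitrary admissible pair, and $\alpha$ is given by \eqref{eq:alpha}.

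\subsection{The vanishing order}
A profile that is flat at the origin has $V'\le V'(0)$ in an averaged sense. We show that the transport equations do not allow this.

\begin{theorem}\label{thm:order}
Every admissible pair has $\alpha<2$.
\end{theorem}

\begin{proof}
Suppose that $\alpha\ge2$. Let $h=V'-\kappa=O(x^\beta)$ and $f=\om/x$. By \eqref{eq:Vprime} and antisymmetry,
\[
I(R):=\int_0^R\frac{h\om}{x^3}\dd x=\int_0^Rf(x)\,P.V.\!\int_0^\infty\frac{f(y)}{x^2-y^2}\dd y\dd x
=-\int_0^R\!\!\int_R^\infty\frac{f(x)f(y)}{y^2-x^2}\dd y\dd x\le0 .
\]
To justify the cancellation on $(0,R)^2$, write $\frac1{x^2-y^2}=\frac1{2x}\big(\frac1{x-y}+\frac1{x+y}\big)$. The function $f/x$ is bounded, and the truncated singular integrals converge in $L^2$.

The weight $\chi=\theta^{3/(1+\alpha)-1}$ is nonincreasing, and $I\chi=O(R^\beta)$ as $R\to0$. Integration by parts therefore gives $\int_0^Rh\om x^{-3}\chi\dd x\le0$. Define
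\[
a=b-1=1+\alpha\kappa,\qquad q=\frac{a\om}{v},\qquad g=\frac W\kappa,\qquad \rho=\frac{\theta^{3/(1+\alpha)}}{x^3}.
\]
Since $\om\dd x=(c/a)\theta q\dd\tau$, we have shown that
\begin{equation}\label{eq:negative}
\int_{-\infty}^\tau hq\rho\dd t\le0\qquad\text{for all }\tau .
\end{equation}
By Lemma \ref{lem:ends}, $q\to1$, $g\to1$ and $\rho\to\rho_0>0$ as $\tau\to-\infty$. From \eqref{eq:time},
\[
\dot q=a(1-q)+hq,\qquad \dot g/g=h-\kappa(g-1),\qquad \dot\rho=-3\kappa(g-1)\rho .
\]
Consider the relative entropy $E=q-1-\ln q+\ln g$. It satisfies $\dot E=hq-a(q-1)^2/q-\kappa(g-1)$, and hence
\begin{equation}\label{eq:entropy}
\frac{\mathrm d}{\mathrm d\tau}\Big[\rho\Big(E-\frac13\Big)\Big]=hq\rho-\rho B,\qquad B=a\frac{(q-1)^2}{q}+3\kappa(g-1)E .
\end{equation}

We claim that $B\ge0$ whenever $E\le2/3$. This is clear if $g\ge1$, because then $E\ge0$. It is also clear if $g<1$ and $E\le0$. In the remaining case,
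\[
\frac{(q-1)^2}q\ge q-1-\ln q=E-\ln g\ge1-g,
\]
so $B\ge(a-2\kappa)(1-g)\ge0$, since $\alpha\ge2$.

We have $E\to0$ as $\tau\to-\infty$. As long as $E\le2/3$, relations \eqref{eq:negative} and \eqref{eq:entropy} give $\rho(E-\frac13)\le-\rho_0/3$, and in particular $E<1/3$. By continuity this holds for all $\tau$. Thus
\[
\rho_0/3\le\rho\,(1/3-E)\le\rho\,(1/3-\ln g).
\]
As $\tau\to+\infty$ we have $g\to\gamma/\kappa>1$ and so $\rho\to0$. This is a contradiction.
\end{proof}

\subsection{Estimates of the scaling exponent}
By \eqref{eq:alpha}, the relation between $c_l$ and $\alpha$ is governed by the strain $b=-U'(0)$. We begin with a pointwise comparison of the two profiles.

\begin{lemma}\label{lem:ratio}
We have $v>(b-2-J)\om$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
Fix a point and let $d$ be the value of $b-1-J$ there. We may assume that $d>1$. The ratio $r=\psi/\theta$ is bounded near the origin. By \eqref{eq:flux} and the monotonicity of $J$, it satisfies $\dot r\le1-(b-1-J)r\le1-dr$ at all earlier times. So $r\le1/d$ at the given point. There $\kappa+J-1=c-d$, and \eqref{eq:flux} yields
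\[
\frac{c\om}v=\frac{V\om}\theta\le(c-d)r+1\le\max\Big\{1,\frac cd\Big\}.
\]
Hence $v/\om\ge\min\{c,d\}>d-1$, because $d-1=c-\kappa-J<c$.
\end{proof}

\begin{theorem}\label{thm:b}
Every admissible pair has $2<b<3$. Moreover, $b\to3$ as $\gamma\to+\infty$, uniformly over all admissible pairs.
\end{theorem}

\begin{proof}
The lower bound is in Lemma \ref{lem:ends}.

\emph{Step 1: two identities.} Define
\[
M(R)=\int_0^R(v+\delta\om)\frac{\dd x}x,\qquad Q(R)=\int_0^R\!\!\int_R^\infty\frac{x^2}{y^2-x^2}\dd J(y)\dd J(x)\ge0 .
\]
In logarithmic variables the kernel of $Q$ is integrable over the quadrant. Hence $Q\le C\|\om\|_{L^\infty}^2$ and $Q(+\infty)=0$. Since $\om\in L^1\cap L^2(\mathrm dx/x)$, we may symmetrize in \eqref{eq:Vprime}. Together with \eqref{eq:W}, this gives
\[
\int_0^RV'\dd J=\kappa J+\frac{J^2}2-Q,\qquad \int_0^RW\dd J=\kappa J+\frac{J^2}2-\int_0^R\delta\dd J .
\]
Integrating $x(W\om)'=(V'-W-1)\om+v$ against $\mathrm dx/x$, we find
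\begin{equation}\label{eq:Jdot}
\dot J=W\om=M-J-Q .
\end{equation}
In particular, $M$ increases from $0$ to $b$. Next, $Wv=c\theta/x$, so $x(Wv)'=(c-W)v=(b-2-J+\delta)v$. Since $\dot M=Wv+\delta W\om$,
\begin{equation}\label{eq:Mdot}
\dot M=\int_0^R(b-2-J)\dd M+G,\qquad G=\delta W\om+\int_0^R\delta\,\big(v-(b-2-J)\om\big)\frac{\dd x}x .
\end{equation}
By Lemma \ref{lem:ratio}, $G>0$ and $0<G(+\infty)<\infty$.

\emph{Step 2: comparison.} If $Q$ and $G$ were absent and $b=3$, these equations would be solved by $J=3\sigma$ and $M=3(2\sigma-\sigma^2)$, with $\dot\sigma=\sigma(1-\sigma)$. Accordingly, define $\sigma\in(0,1)$ and $D$ by
\[
M=b(2\sigma-\sigma^2),\qquad D=J-b\sigma .
\]
Using $b-2-b\sigma=(1-3\sigma)+(b-3)(1-\sigma)$, we write \eqref{eq:Mdot} as
\[
2b(1-\sigma)\dot\sigma=\dot M=2b\sigma(1-\sigma)^2+S+G-\int_0^RD\dd M,\qquad S=\tfrac23b(b-3)\big(1-(1-\sigma)^3\big).
\]
Combining this with \eqref{eq:Jdot} gives
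\begin{equation}\label{eq:D}
\dot D+D=-Q+\frac1{2(1-\sigma)}\Big(\int_0^RD\dd M-S-G\Big).
\end{equation}
Since $\dot M\to0$ at infinity, we also have
\begin{equation}\label{eq:end}
\tfrac23b(b-3)+G(+\infty)=\int_0^\infty D\dd M .
\end{equation}
Suppose that $b\ge3$, so that $S\ge0$. The right side of \eqref{eq:D} is then at most the nondecreasing function $N=\frac1{2(1-\sigma)}\int_0^RD_+\dd M$. As $D$ is bounded, integration in $\tau$ gives $D_+\le N$. Gronwall's inequality in the variable $M$, applied on each set $\{\sigma\le\sigma_0\}$ with $\sigma_0<1$, yields $D_+\equiv0$. This contradicts \eqref{eq:end}. Hence $b<3$.

\emph{Step 3: large $\gamma$.} In this step all constants are absolute. By \eqref{eq:Jdot}, $Q\le3$ and $W\om\le3$. Evaluating $Q$ at the point that bisects the increment of $J$ on $[x_1,x_2]$ gives
\[
\big(J(x_2)-J(x_1)\big)^2\le12\,(x_2^2/x_1^2-1).
\]
So \eqref{eq:diagonal} applies, and $\delta\le C$. Thus $W\ge\gamma-C$. For large $\gamma$ it follows that $\om\le C/\gamma$, and then $\delta+Q+G\le C/\gamma$. Since now $S\le0$, the argument of Step 2 applied to $D_-=\max\{-D,0\}$ gives
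\[
D_-\le\frac1{2(1-\sigma)}\Big(\frac C\gamma+\int_0^RD_-\dd M\Big).
\]
By Gronwall's inequality, $D_-\le C(\sigma_0)/\gamma$ on $\{\sigma\le\sigma_0\}$. As $|D|\le3$, we conclude that $\int_0^\infty D_-\dd M\to0$. Then \eqref{eq:end} shows that $b(3-b)\to0$, and so $b\to3$.
\end{proof}

\subsection{Analyticity}
Once $F$ in \eqref{eq:F} is regarded as known, the profile equations become ordinary differential equations with holomorphic coefficients.

\begin{theorem}\label{thm:analytic}
$\Omega$ and $\Theta$ are real analytic on $\R\setminus\{0\}$. If $\alpha=1$, they are also real analytic at $0$.
\end{theorem}

\begin{proof}
For $x_0\in\R$, let $\mathcal A$ be the Banach space of functions that are continuous on a small closed upper half-disc centered at $x_0$ and holomorphic in its interior. If $x_0\ne0$, then $V(x_0)\neq0$, and near $x_0$
\[
V'=F+i\Omega,\qquad \Theta'=c\Theta/V,\qquad \Omega'=(c\Theta/V-\Omega)/V .
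\]
Picard iteration solves this system in $\mathcal A^3$ with the given values at $x_0$. By uniqueness, the solution agrees with the real one on the diameter. Schwarz reflection gives analyticity at $x_0$.

Now let $x_0=0$ and $\alpha=1$, so that $c=2\kappa$. The functions $f=\Omega/x$ and $n=\Theta/x^2$ are continuous on $\R$, and $xf'+(1+1/W)f=cn/W^2$ for $x\neq0$. Hence, for real $z$,
\begin{gather*}
W(z)=\int_0^1\big(F(tz)+itzf(tz)\big)\dd t,\qquad n(z)=n(0)\exp\int_0^1\Big(\frac c{W(tz)}-2\Big)\frac{\dd t}t,\\
f(z)=\int_0^1t^{1/\kappa}\Big[\frac{cn}{W^2}+\Big(\frac1\kappa-\frac1W\Big)f\Big](tz)\dd t .
\end{gather*}
Regard the last line as a fixed-point equation for $f$ in the unit ball about the constant $f(0)$, with $W$ and $n$ defined by the first line. On this ball $|W(z)-\kappa|\le C|z|^\beta$, and $W(z)$ depends on $f$ with Lipschitz constant at most $|z|$. For a small half-disc, the map is therefore a contraction of the ball, both in $\mathcal A$ and in the continuous complex functions on the diameter. The two fixed points agree on the diameter. So $f$ and $n$ extend to elements of $\mathcal A$, and reflection applies again.
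\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:smooth}]
Proposition \ref{prop:sign} gives (1) and the necessity of $c_l>2$, and Theorem \ref{thm:existence} gives its sufficiency. Lemma \ref{lem:ends} gives (4) and the limits in (2), and Theorem \ref{thm:order} gives $\alpha<2$. By \eqref{eq:alpha} and Theorem \ref{thm:b},
\[
c_l=b+\frac{b-2}\alpha<3+\frac1\alpha,\qquad \alpha c_l=\frac{(b-2)c_l}{c_l-b}\to1\quad\text{as }c_l\to+\infty .
\]
If $\Omega\in C^2$, then oddness gives $\Omega(x)=\Omega'(0)x+o(x^2)$. Since $0<\alpha<2$, this forces $\alpha=1$. With Theorem \ref{thm:analytic}, this proves (3). The corollary is the case $\alpha=1$.
\end{proof}

\appendix

\section{Facts about the kernel}\label{app:facts}
The kernel $k$ is positive, is $O(t^2)$ at $0$, and has a logarithmic singularity at $1$. Moreover,
\begin{equation}\label{eq:series}
k(t)=1+\sum_{j\ge1}\frac{t^{-2j}}{2j+1},\qquad t>1 .
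\end{equation}
Hence $k_0>0$, and $t^{\eta}k_0(t)\in L^1(\mathrm dt/t)$ for $|\eta|<2$.

Let $\psi\not\equiv0$ be continuous and nondecreasing on $[0,\infty)$, with $\psi(0)=0$ and $\int\mathrm d\psi/y<\infty$. Put $W(x)=\gamma-\int k(y/x)\,\mathrm d\psi(y)/y$. If $\psi(x_0)=0$ for some $x_0>0$, then \eqref{eq:series} gives
\begin{equation}\label{eq:gap}
W(x)\ge W(x_0)+\frac{x_0^2-x^2}3\int\frac{\mathrm d\psi(y)}{y^3},\qquad 0<x<x_0 .
\end{equation}
If $\psi(x_2)-\psi(x_1)\le C_0\sqrt{x_2(x_2-x_1)}$ whenever $x_1<x_2\le3x_1$, then summing over dyadic shells about $x$ gives
\begin{equation}\label{eq:diagonal}
\int_{|y-x|\le\eta x}k(y/x)\frac{\mathrm d\psi(y)}y\le CC_0\,\eta^{1/3},\qquad x>0,\quad 0<\eta\le\tfrac12 .
\end{equation}

\begin{lemma}\label{lem:touch}
Suppose that $x_0>0$, that $\psi(x)\le C(x-x_0)_+$, and that $W\ge0$ near $x_0$. Then $W(x_0)>0$.
\end{lemma}

\begin{proof}
Let $V=xW$ and $\Delta(r)=V(x_0+r)+V(x_0-r)-2V(x_0)$. If $W(x_0)=0$, then \eqref{eq:gap} and $W\ge0$ give $\Delta(r)\ge\eta r$ on some interval $(0,r_0)$, with $\eta>0$. So $\int_\eps^{r_0}\Delta(r)r^{-2}\dd r\to\infty$ as $\eps\to0$.

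On the other hand, $V-\frac12\int_{x_0}^{2x_0}\ln|x-y|\dd\psi(y)$ is smooth near $x_0$. With $t=y-x_0$, this gives
\[
\Delta(r)=\frac12\int_{x_0}^{2x_0}\ln\Big|1-\frac{r^2}{t^2}\Big|\dd\psi(y)+O(r^2).
\]
A direct integration shows that
\[
\int_\eps^\infty\ln\Big|1-\frac{r^2}{t^2}\Big|\frac{\dd r}{r^2}=\frac1\eps\Phi\Big(\frac t\eps\Big),\qquad \Phi(z)=\ln|1-z^{-2}|+\frac1z\ln\Big|\frac{z+1}{z-1}\Big| .
\]
The singularities at $z=1$ cancel, and $|\Phi(z)|\le C\ln(1+z^{-2})$. This majorant is decreasing and integrable on $(0,\infty)$. The bound on $\psi$ therefore shows that $\int\eps^{-1}|\Phi(t/\eps)|\dd\psi$ is bounded uniformly in $\eps$. Hence $\int_\eps^{r_0}\Delta(r)r^{-2}\dd r$ stays bounded, a contradiction.
\end{proof}

\section{The Schauder theorem}
Proposition \ref{prop:truncated} uses the following form of the theorem \cite[Corollary 11.2]{GT}.

\begin{fact}\label{fact:schauder}
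A continuous map of a nonempty closed convex subset of a Banach space into itself has a fixed point, provided that its range is precompact.
\end{fact}

\end{document}
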